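\documentstyle[aps,array]{revtex}

\begin{document}

\title{Three Family Models from Abelian ${\cal N}=1$ Orbifolds of $AdS/CFT$ of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which ${\cal N}=1$ orbifolds $AdS_5\times S^5/\Gamma$ with gauge group $SU^n(3)$ contain three families, for abelian $\Gamma$ of any order $n$. Every chiral model except the $Z_4$ model can be broken to the standard model with three chiral families. Diagonal breaking to trinification never yields more than three families. It yields three in an exactly $F$- and $D$-flat vacuum for every chiral model except one $Z_{2k}$ series and one $Z_7$ model, and the vacuum can be chosen to have no other massless charged matter. We count the three-family models for all $n$ and prove a sharp bound on their gauge couplings. An infinite sequence of the flat vacua has $\sin^2\theta_W=\frac14$.
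\end{abstract}

\bigskip

Orbifolds of $AdS_5\times S^5$ \cite{Mal} lead to chiral gauge theories whose matter content is fixed by a finite group $\Gamma$, so one can ask which groups give three families. The $Z_3$ orbifold does \cite{KS}. Kephart and P\"as \cite{KP1} listed the chiral ${\cal N}=1$ models with $\Gamma=Z_n$ and $n\leq12$, and searched those with $n\leq7$. They found four three-family models, together with one infinite sequence. Later work added product groups of order at most 12 to the list \cite{KP2} and gave two three-family breakings of a $Z_{12}$ model \cite{FK} (for a review see \cite{Rev}). These searches go case by case and do not impose flatness on the vacuum expectation values ($VEV$s). Here we settle the question for all abelian $\Gamma\subset SU(3)$, with and without flatness.

\bigskip

We begin with the construction \cite{KS,LNV}. Let $\Gamma$ be a group of $n$ diagonal matrices in $SU(3)$, and let $\Lambda\subset{\bf Z}^3$ be the lattice of exponents of the $\Gamma$-invariant Laurent monomials. It has index $n$ and contains $\kappa=e_1+e_2+e_3$. We take $N=3$, so there is one $SU(3)$ for each node $m\in{\bf Z}^3/\Lambda$. There is one bifundamental chiral multiplet $X^\mu_m$ for each arrow $m\rightarrow m+e_\mu$, $\mu=1,2,3$. The triangular lattice ${\bf Z}^3/{\bf Z}\kappa$, taken modulo $\Lambda$, draws this quiver on a torus with $n$ up and $n$ down triangles \cite{Dimer}. The superpotential is the sum of the traces around the up triangles minus those around the down triangles. A vacuum is flat when
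\begin{equation}
X^\mu_mX^\nu_{m+e_\mu}=X^\nu_mX^\mu_{m+e_\nu},\qquad
\sum_\mu\left(X^\mu_mX^{\mu\dagger}_m-X^{\mu\dagger}_{m-e_\mu}X^\mu_{m-e_\mu}\right)\propto{\bf 1}.
\label{flat}
\end{equation}
We work at tree level and ignore unbroken discrete groups. The singlet in ${\bf 4}=({\bf 1},{\bf 3})$ supplies the gauginos, so we do not use the chiral octets that \cite{KP1} associates with it.

Following \cite{KP1}, we write $M^n_{ijk}$ for the $Z_n$ model with $(e_1,e_2,e_3)=(i,j,k)$. Since $\Gamma\subset SU(3)$, we need $i+j+k\equiv0$ mod $n$, which excludes the non-partition models of \cite{KP1}. Models related by permuting the $e_\mu$, or by changing the generator of $Z_n$, are the same. For example, $M^5_{113}=M^5_{122}$. A model is vectorlike when the nodes $-e_\mu$ are a permutation of the nodes $e_\mu$. This happens only if some $e_\mu$ vanishes, giving the one ${\cal N}=2$ model of order $n$, or if $\Gamma=Z_2\times Z_2$. All other models are chiral.

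By a {\it diagonal breaking} we mean $VEV$s proportional to the unit matrix, on arrows that join the nodes into exactly three connected sets $C$, $L$ and $R$. Let these have $r$, $p$ and $q$ nodes. The unbroken group is the trinification group $SU_C(3)\otimes SU_L(3)\otimes SU_R(3)$ \cite{Gla}, and the net chiral matter is
\begin{equation}
f\,[(3,\bar3,1)+(1,3,\bar3)+(\bar3,1,3)],
\label{fam}
\end{equation}
where we order the sets so that $f\geq0$. Such $VEV$s always satisfy the $D$-term equations in (\ref{flat}).

Hypercharge acts as ${\rm diag}(-\frac16,-\frac16,\frac13)$ on $L$ and as ${\rm diag}(-\frac23,\frac13,\frac13)$ on $R$. If the $n$ initial couplings all equal $\alpha$, summing $2\,{\rm Tr}\,Y^2$ over the nodes gives $\alpha/\alpha_Y=(p+4q)/3$. Also $\alpha/\alpha_2=p$ and $\alpha/\alpha_3=r$. The initial values are therefore
\begin{equation}
\sin^2\theta_W=\frac{3p}{4(p+q)},\qquad\frac{\alpha_3}{\alpha_2}=\frac pr.
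\label{coup}
\end{equation}
(The formula for $\sin^2\theta_W$ in \cite{KP1} agrees with this when $p=q$.)

\bigskip

Our results hold for every finite abelian $\Gamma\subset SU(3)$.

\medskip

(I) {\it A chiral model has $VEV$s that break it to $SU(3)\otimes SU(2)\otimes U(1)$ with three chiral families, plus vectorlike matter, if and only if it is not $M^4_{112}$.}

\medskip

(II) {\it Every diagonal breaking has $f\leq3$. A chiral model has one with $f=3$ if and only if it is not in the series $M^{2k}_{1,1,2k-2}$, $k\geq2$.}

\medskip

(III) {\it A chiral model has a flat diagonal breaking with $f=3$ if and only if it is neither in that series nor $M^7_{124}$. The vacuum can be chosen so that the massless chiral multiplets are exactly the three families (\ref{fam}) and $n-3$ singlets.}

\medskip

(IV) {\it If $f=3$ and two of the three sets together have $s$ nodes, then $3n\leq(s+1)^2$. For every $r,p\geq1$ there is a flat three-family breaking with $n=\lfloor(r+p+1)^2/3\rfloor$.}

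\medskip

Bounds of three on the number of arrows between two nodes are known for $Z_n$ singularities \cite{AIQU}, and for toric phases other than one phase of $F_0$ \cite{KDMQ}. The bound in (II) is different. It concerns the net chirality left by any diagonal breaking, flat or not.

\bigskip

First we show that $f\leq3$. Call a triangle mixed if it has one corner in each of $C$, $L$ and $R$. The net number of sides going from $C$ to $L$ is $\pm1$ for a mixed triangle and zero for any other. The same number counts sides from $L$ to $R$, and from $R$ to $C$. This gives (\ref{fam}) for any division of the nodes into three sets. Each arrow borders one up and one down triangle, so $f$ is the signed number of mixed up triangles, and also of mixed down triangles. There are thus $t\geq2f$ mixed triangles.

Suppose $f>0$. Shrink a spanning tree of each set to a point, and join the center of each mixed triangle to its three corners. This draws the complete bipartite graph $K_{3,t}$ on the torus, and the classical Euler count applies. The graph has $3+t$ vertices and $3t$ edges. A face that is a disc has at least four sides, and any other face has Euler number $\chi\leq0$. Hence
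\begin{equation}
0=(3+t)-3t+\sum_{\rm faces}\chi\leq3-2t+\frac{6t}{4},
\end{equation}
so $t\leq6$ and $f\leq3$.

When $f=3$ we have equality. There are then exactly three mixed up triangles, and every face is a disc with four distinct corners. An arrow inside one set, if it is not in the tree, has become a loop at one corner of such a disc. So {\it when $f=3$, every closed path of arrows inside one set is contractible on the torus}, whichever way its arrows point.

\bigskip

Next we treat the exceptional models. For $Z_4$, the arrows $X^3$ of $M^4_{112}$ form vectorlike pairs, while $X^1$ and $X^2$ have the same quantum numbers. All net multiplicities are therefore even under any subgroup of $SU^4(3)$, and three families are impossible.

Now suppose $M^n_{1,1,n-2}$ has a diagonal breaking with $f=3$. The two arrows from $m$ to $m+1$ form a non-contractible loop, so $m$ and $m+1$ lie in different sets. Label the sets by $0,1,2$ mod 3. The label then changes by $\epsilon_m=\pm1$ from $m$ to $m+1$. The up triangle $(m,m+1,m+2)$ is mixed precisely when $\epsilon_m=\epsilon_{m+1}$, and this happens for three values of $m$. The cyclic sequence $\epsilon_m$ thus changes sign $n-3$ times, so $n$ is odd. This excludes the series in (II).

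For $Z_7$, any two nodes of $M^7_{124}$ are joined by exactly one arrow. If $f=3$, each of $rp$, $pq$ and $qr$ must be odd and at least 3, so the sets have sizes $1,3,3$. Place the single node at $0$. Its three outgoing arrows must end in one set, so the sets are
\begin{equation}
\{0\},\qquad\{1,2,4\},\qquad\{3,5,6\}.
\end{equation}
These are connected and do give $f=3$, a pattern not found in \cite{KP1}. However, connecting $\{1,2,4\}$ requires $VEV$s on two consecutive arrows of the cycle $1\rightarrow2\rightarrow4\rightarrow1$. Doubling the labels rotates the cycle, so we may take these to be $1\rightarrow2\rightarrow4$. The $F$-terms equate their product to the product along $1\rightarrow3\rightarrow4$, which vanishes. The breaking is therefore never flat.

\bigskip

To show that there are no further exceptions, we use the toric diagram
\begin{equation}
\Delta=\{u\in{\bf R}^3:\ u_\mu\geq0,\ u_1+u_2+u_3=1\}.
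\end{equation}
Its lattice points are those in the dual lattice $\Lambda^*$, and each one gives an element ${\rm diag}(e^{2\pi iu_\mu})$ of $\Gamma$. The area of $\Delta$ is $n$, in units of the smallest lattice triangle. If every element of $\Gamma$ had an eigenvalue 1, all traces would be real and the model vectorlike. So a chiral model has an element with no eigenvalue 1. This element or its inverse gives an interior lattice point of $\Delta$.

A {\it $Z_3$ triangle} is a lattice triangle of area 3 whose centroid is a lattice point, as in the diagram of $M^3_{111}$. We claim that {\it the diagram of a chiral model contains a $Z_3$ triangle unless the model is $M^{2k}_{1,1,2k-2}$ or $M^7_{124}$.}

To see this, suppose $\Delta$ contains none, and triangulate it using all its lattice points. The edges leaving an interior point generate a smooth complete fan. Every such fan is a subdivision of the fan of $P^2$ or of a Hirzebruch surface (\cite{Ful}, Sec.~2.5). The first case would give a $Z_3$ triangle. In the second, $\Delta$ contains $(0,0)$, $(\pm1,0)$, $(0,1)$ and some $(l,-1)$, in suitable coordinates. So some lattice line has at least three lattice points of $\Delta$, while both neighboring parallel lattice lines have at least one. Choose such a line with the most points. Take it to be $y=0$, with lattice points $a\leq x\leq b$ and $b-a\geq2$.

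Suppose $(i,1)$ and $(j,-1)$ are lattice points of $\Delta$ with $i+j$ odd. By convexity, $x_0=(i+j)/2$ lies between $a-\frac12$ and $b+\frac12$. One of the integers $x_0\pm\frac32$ then lies in $[a,b]$, and that point forms a $Z_3$ triangle with $(i,1)$ and $(j,-1)$. So $i+j$ is always even, and each of the lines $y=\pm1$ has just one lattice point of $\Delta$. After a shear, a translation and a reflection, these points are $(0,\pm1)$, and $b\geq-a\geq0$.

If no lattice point of $\Delta$ has $|y|\geq2$, then $\Delta$ is the convex hull of $(0,\pm1)$, $(a,0)$ and $(b,0)$. This is a triangle only for $a=0$. Its area is then $2b$, and the point $(b-1,0)$ has barycentric coordinates $(1,1,2b-2)/2b$. The model is $M^{2b}_{1,1,2b-2}$.

Otherwise let $(x,y)$ be a lattice point of $\Delta$ with, say, $y\geq2$. The segments joining it to $(b,0)$, $(a,0)$ and $(0,-1)$ must cross the line $y=1$ strictly between $(-1,1)$ and $(1,1)$. This gives
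\begin{equation}
x\leq-(y-1)(b-1),\qquad x\geq-(y-1)(a+1),\qquad2x>-(y+1).
\end{equation}
If $b=1$, then $a=-1$ and $x=0$. The line $x=0$ then has at least four points, contrary to our choice of line. If $b\geq2$, the first and third inequalities force $y=2$, $b=2$ and $x=-1$, and the second gives $a=0$. The points $(-1,2)$ and $(-1,-2)$ cannot both occur, since $(-1,0)$ is not in $\Delta$. So $\Delta$ has corners $(0,-1)$, $(2,0)$ and $(-1,2)$. Its area is 7, and the origin has barycentric coordinates $(4,1,2)/7$. The model is $M^7_{124}$, and the claim is proved.

\bigskip

We now turn a $Z_3$ triangle in $\Delta$ into a vacuum. That subdiagrams correspond to Higgsings is the principle of partial resolution \cite{BGLP}. Gulotta, and Ishii and Ueda, showed how to delete edges from a consistent brane tiling so as to obtain one for a smaller diagram \cite{GIU}. We give a direct argument, which also supplies the flat $VEV$s and the massless spectrum. It uses height functions \cite{Thu}, the reduction of webs by removing circles, bigons and squares \cite{Web}, and the relation between three-colorings and foldings \cite{DG}.

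For a lattice point $u$ of $\Delta$, a {\it height function of slope $u$} is a map $h:{\bf Z}^3\rightarrow{\bf Z}$ with
\begin{equation}
h(m+e_\mu)\geq h(m),\qquad h(m+\ell)=h(m)+u\cdot\ell\quad(\ell\in\Lambda).
\end{equation}
One example is $\lfloor u\cdot m\rfloor$. Since $u\cdot\kappa=1$, a height function rises along exactly one side of each triangle of the torus, and it rises there by 1.

Let $h_1,h_2,h_3$ be height functions whose slopes $w_1,w_2,w_3$ are the corners of the $Z_3$ triangle. Let $D_i$ be the set of arrows along which $h_i$ rises. Choose the $h_i$ so that $D=D_1\cup D_2\cup D_3$ has {\it as few arrows as possible}, and set
\begin{equation}
\langle X\rangle=0\ \ {\rm on}\ D,\qquad\langle X\rangle=v\,{\bf 1}\ \ \hbox{on all other arrows},
\label{vev}
\end{equation}
with $v\neq0$. The product along $m\rightarrow m+e_\mu\rightarrow m+e_\mu+e_\nu$ is $v^2{\bf 1}$ if all three heights agree at the two ends, and zero otherwise. This does not depend on the order of the two steps, so (\ref{vev}) is flat.

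To find the unbroken group, draw a segment across each arrow that lies in just one or two of the $D_i$, joining the centers of the adjacent triangles. These segments form a web on the torus, and there are three kinds of triangle.

(i) If $D_1,D_2,D_3$ select three different sides, the triangle is a {\it junction}, where three strands of the web meet.

(ii) If they select two sides, a strand passes through.

(iii) If they select one side, the triangle is half of a lozenge whose four outer sides have $VEV$s. The web avoids it.

\noindent Each strand has a {\it type} $i$. The arrows crossing it are alternately in $D_i$ alone and in the other two sets, and they point in alternate directions. A strand that is not a closed loop begins and ends with arrows of the first kind. We call a strand {\it outgoing} for the face that its arrows of the first kind leave, and {\it incoming} for the face they enter. The three strands at a junction have different types. Around a face, consecutive sides are alternately outgoing and incoming.

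The minimality of $D$ gives the following rule. {\it No union $S$ of faces can have a boundary on which type $i$ occurs and the strands of type $i$ are exactly the outgoing ones, or exactly the incoming ones.} In the first case, every arrow leaving $S$ is in $D_i$, and every arrow entering $S$ is in $D$ but not in $D_i$. Adding 1 to $h_i$ on the nodes of $S$ then gives a height function of the same slope. This adds no arrow to $D$, and it removes the boundary arrows that were in $D_i$ alone. In the second case we subtract 1 instead. Either way $D$ was not minimal.

Give a junction the sign $+$ or $-$ according to whether the types $1,2,3$ run counterclockwise or clockwise around it. The signs sum to $\pm6$. Indeed, the $w_i$ span a sublattice of index 3 in $\Lambda^*$, and $w_1+w_2+w_3\in3\Lambda^*$. So $\ell\mapsto(w_1\cdot\ell,w_2\cdot\ell,w_3\cdot\ell)$ fixes $\kappa$ and maps $\Lambda$ isomorphically onto the integer vectors with coordinate sum divisible by 3. These form the lattice of $M^3_{111}$. Hence $(h_1,h_2,h_3)$, extended linearly over the triangles, is a map of degree $\pm1$ from our torus to that of $M^3_{111}$. It sends each junction onto one of the six triangles there, with the orientation given by its sign, and it collapses all other triangles.

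Every face is a hexagon. A disc with zero or two corners violates the rule. So does a disc with four, since two opposite sides must have the same type and the other two sides must differ from it. If there are $V$ junctions, the Euler numbers of the faces sum to $V/2$, and their numbers of corners $\sigma$ sum to $3V$. Thus
\begin{equation}
\sum_{\rm faces}\left(\chi-\frac\sigma6\right)=0,
\end{equation}
and no term is positive. Each face is therefore a hexagonal disc or has no corners. Since $V>0$ there is a hexagon. Every neighbor of a hexagon has corners, so all the faces are hexagons.

All junctions have the same sign. To show this, call a strand a {\it fold} if its two ends have opposite signs. As we go around a hexagon, the type changes by $\pm1$ mod 3 at each corner, according to the sign of that corner. So either all six signs agree or there are three of each. In the cyclic patterns $({+}{-}{+}{-}{+}{-})$, $({+}{+}{-}{+}{-}{-})$ and $({+}{+}{-}{-}{+}{-})$, one type occupies every second side, which violates the rule. This leaves $({+}{+}{+}{-}{-}{-})$. Its sides have types $(k,i,j,k,j,i)$, and the two sides of type $k$ are its only folds. We may name the other types so that both sides of type $i$ are outgoing and both sides of type $j$ are incoming.

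The hexagon across a fold has the same form. The shared fold is outgoing for one hexagon and incoming for the other. The other two strands at either end of it, of types $i$ and $j$, therefore have opposite character for their respective hexagons. So type $i$ is outgoing and type $j$ is incoming in the second hexagon as well. The union of all hexagons reached by crossing folds then violates the rule. Hence there are no folds. The web is connected because its faces are discs, so all the signs agree.

It follows that the web has six junctions, nine strands and three faces. The nodes of each face are connected by $VEV$s, since the diagonal of a lozenge can be replaced by two of its sides. So (\ref{vev}) is a diagonal breaking. The sum $h_1+h_2+h_3$ mod 3 is well defined on the nodes and constant on each face. It rises by 1 across an outgoing strand. The three faces can thus be named $C,L,R$ so that three strands lead from each to the next.

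The massless spectrum can be read from the web. A strand is crossed by an odd number of arrows $Y_0,\dots,Y_{2l}$, and its triangles give the mass terms $\pm v\,{\rm Tr}\,Y_jY_{j+1}$. The mass matrix between the $l$ odd and the $l+1$ even fields is bidiagonal with nonzero entries, so it has rank $l$. One bifundamental stays massless on each strand, and these nine make up (\ref{fam}) with $f=3$.

Now consider a face with $n_0$ nodes, $n_1$ arrows with $VEV$s and $n_2$ lozenges. These cells form a complex onto which the disc retracts. So $n_0-n_1+n_2=1$, and the boundaries of the lozenges are linearly independent. The diagonal of each lozenge gets a mass with the oriented sum of the fluctuations on its four sides. This leaves $n_1-n_2=n_0-1$ fields, each an $8+1$, and the broken gauge multiplets absorb all $n_0-1$ octets. Summing over the three faces leaves $n-3$ singlets. This completes the proofs of (II) and (III).

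\bigskip

To reach the standard model, start from any diagonal breaking with $f=3$. At least three arrows go from $L$ to $R$. Give two of them $VEV$s proportional to the matrix units $E_{32}$ and $E_{33}$. An unbroken transformation must then have
\begin{equation}
g_L={\rm diag}(A,\lambda),\qquad g_R={\rm diag}(\lambda^{-2},\lambda,\lambda),\qquad A\in U(2),\quad\lambda=(\det A)^{-1}.
\label{sm}
\end{equation}
Together with $SU_C(3)$, this is the standard model group with the hypercharge given above. Under it, (\ref{fam}) is three families plus vectorlike matter.

The same method handles $M^n_{1,1,n-2}$ for even $n\geq6$, if we let $R$ be disconnected. Take
\begin{equation}
C=\{0\},\qquad L=\{1,3,4,\dots,n-2\},\qquad R=\{2,n-1\}.
\end{equation}
The arrows leaving $0$ all end in $L$, and those entering it all start in $R$. So $f=3$, as in Frampton's criterion for a single color node \cite{Fra}. The set $L$ is connected, and we give its arrows unit $VEV$s. Each node of $R$ receives two arrows from $L$, and we give these the $VEV$s $E_{32}$ and $E_{33}$. Both nodes of $R$ then transform by the same $g_R$ of (\ref{sm}). This proves (I).

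\bigskip

We can now count the models. Hanany, Orlando and Reffert \cite{HOR} showed that the number of inequivalent abelian orbifolds of ${\bf C}^3$ of order $n$ is
\begin{equation}
F(n)=\frac16\sum_{d|n}\left[d+3\beta(d)+2\gamma(d)\right].
\end{equation}
Here $\beta(d)=1,0,1,2$ for $d\equiv1,2,3,0$ mod 4, and $\gamma(d)=1,-1,0$ for $d\equiv1,2,0$ mod 3. For $n\geq5$, exactly $F(n)-1$ models are chiral, and all of them contain the three-family standard model. For $n\geq8$, the number with a flat three-family diagonal breaking is $F(n)-1$ if $n$ is odd and $F(n)-2$ if $n$ is even. The first cases are shown in Table 1. The four models in its last row with $n\leq7$ are the four found in \cite{KP1}.

\bigskip

\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|c||c|}
\hline
$n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & total \\ \hline\hline
chiral & 1 & 1 & 1 & 2 & 2 & 4 & 3 & 3 & 2 & 7 & 26 \\ \hline
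standard model (I) & 1 & 0 & 1 & 2 & 2 & 4 & 3 & 3 & 2 & 7 & 25 \\ \hline
trinification (II) & 1 & 0 & 1 & 1 & 2 & 3 & 3 & 2 & 2 & 6 & 21 \\ \hline
flat trinification (III) & 1 & 0 & 1 & 1 & 1 & 3 & 3 & 2 & 2 & 6 & 20 \\ \hline
\end{tabular}

\bigskip

Table 1: The numbers of inequivalent chiral models of order $n\leq12$, and of those with three families in the senses of (I), (II) and (III). Non-cyclic groups are included.

\bigskip

The list in \cite{KP1} counts partitions $n=i+j+k$ instead, including those with a common divisor $g>1$. Such a quiver consists of $g$ disconnected copies of a model of order $n/g$. All copies but one can be broken completely. Take $X^1={\rm diag}(1,2,3)$, and take $X^2$ with all entries equal to 1. Only multiples of the unit matrix commute with both $X^1X^{1\dagger}$ and $X^2X^{2\dagger}$. By (I), every partition into three positive parts then gives a three-family standard model, except $(\frac n4,\frac n4,\frac n2)$, whose net multiplicities are even. This is 50 of the 53 partition models with $n\leq12$.

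\bigskip

It remains to prove (IV). Let $f=3$, and suppose the two sets are $C$ and $L$. All loops in $R$ are contractible, so the cells with every corner in $R$ lie in a disc. Any loop on the torus can be pushed off these cells and onto the arrows among the $s$ nodes of $C\cup L$. These arrows form a connected graph. Keep a spanning tree and two more arrows that close homologically independent cycles, and prune the loose ends.

Independent cycles on a torus must meet. What remains is therefore three paths with common ends, of lengths $a,b,c$ with $a+b+c-1\leq s$. (For a figure eight, $c=0$.) Let $z_1,z_2,z_3$ be their displacements in the triangular lattice. The determinant of $z_1-z_3$ and $z_2-z_3$ is a nonzero multiple of $n$. Two unit steps have determinant $0$ or $\pm1$, so
\begin{equation}
n\leq|z_1\wedge z_2+z_2\wedge z_3+z_3\wedge z_1|\leq ab+bc+ca\leq\frac{(s+1)^2}{3}.
\end{equation}

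To attain the bound, take any $a,b,c\geq1$, and let $\Lambda$ be generated by $\kappa$, $ae_1-be_2$ and $be_2-ce_3$. Then $n=ab+bc+ca$. A fundamental domain is the convex hexagon with successive sides $ae_1$, $-be_2$, $ce_3$, $-ae_1$, $be_2$, $-ce_3$. On the torus its boundary becomes three directed paths from the node $0$ to the node $ae_1$, with $a+b+c-1$ nodes in all. Cut each path at one arrow. Let $C$ be the part containing $0$, let $L$ be the other part, and let $R$ be the interior nodes. The cuts can be placed to give any $r,p\geq1$ with $r+p=a+b+c-1$. Every lattice chord through the interior of the hexagon has length at least 2. So the three cut arrows are the only arrows between $C$ and $L$, and $f=3$.

The nodes of $R$ fill a hexagon with sides $a-1$, $b-1$, $c-1$, possibly degenerate, which we tile by lozenges. Give equal $VEV$s to its boundary arrows, to the sides of the lozenges, and to the uncut arrows of the three paths. A triangle with $VEV$s on two sides cannot have all its corners in $C\cup L$, so it is half of a lozenge. The other half has the same product of $VEV$s, and (\ref{flat}) holds. Taking $a,b,c$ as nearly equal as possible gives $n=\lfloor(r+p+1)^2/3\rfloor$. This proves (IV).

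\bigskip

The choice $(a,b)=(1,2)$ gives a simple infinite sequence. The model is $M^{3c+2}_{1,2,3c-1}$, with
\begin{equation}
C=\{0,1\},\qquad L=\{2,5,\dots,3c-1\},
\end{equation}
and with $R$ the remaining $2c$ nodes. Equal $VEV$s go on each arrow $m\rightarrow m+1$ or $m\rightarrow m-3$ that has both ends in the same set. By (\ref{coup}), every member has $\sin^2\theta_W=\frac14$ and $\alpha_3/\alpha_2=c/2$ (see Table 2).

\bigskip

\begin{tabular}{|c||c|c|c|}
\hline
model & $(r,p,q)$ & $\sin^2\theta_W$ & $\alpha_3/\alpha_2$ \\ \hline\hline
$M^{11}_{1,2,8}$ & $(2,3,6)$ & $1/4$ & $3/2$ \\ \hline
$M^{14}_{1,2,11}$ & $(2,4,8)$ & $1/4$ & $2$ \\ \hline
$M^{17}_{1,2,14}$ & $(2,5,10)$ & $1/4$ & $5/2$ \\ \hline
$M^{20}_{1,2,17}$ & $(2,6,12)$ & $1/4$ & $3$ \\ \hline
\end{tabular}

\bigskip

Table 2: Initial couplings of some flat three-family breakings.

\bigskip

The values $\frac14$ and $\frac52$ are those that standard model running gives near $4\ TeV$ \cite{Fra,FK}. They require $r:p:q=2:5:10$, so $n=17$ is the lowest order at which a diagonal breaking gives them. (The $Z_{12}$ assignments of \cite{FK} have $p=q$, for which (\ref{coup}) gives $\frac38$.) The values $\frac14$ and $3$ require $1:3:6$. Here (IV) rules out $n=10$, so $n=20$ is the lowest order.

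\bigskip

We have classified the three-family abelian ${\cal N}=1$ orbifolds with gauge group $SU^n(3)$ at every order. The only chiral model without a three-family standard model is $M^4_{112}$. All chiral models other than $M^{2k}_{1,1,2k-2}$ and $M^7_{124}$ reach three-family trinification in a supersymmetric vacuum with no other massless charged matter, and diagonal breaking never gives a fourth family. As in \cite{KP1,FK}, the last step to the standard model is a statement about the unbroken group and the chiral spectrum. The $VEV$s leading to (\ref{sm}) leave a nonzero $SU_L(3)$ $D$-term, so they need soft terms or additional fields. We have not decided whether some other flat direction leaves exactly the standard model group unbroken.

\end{document}
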